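# Equilibration of a sinusoidal temperature profile in the β-FPUT chain: proof of the Bessel law and of its anharmonic correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a sinusoidal temperature profile of wavelength $N$ in the β-Fermi-Pasta-Ulam-Tsingou (β-FPUT) chain relaxes much as in the harmonic chain while $\beta$ stays below a value of order $N^{-1/2}$. We treat this problem rigorously, starting from Newton's equations and a local Gibbs state with modulation amplitude $\epsilon$. The Bessel law is proved when $\beta^2N$ and $\epsilon\beta^3N^2$ are polynomially small in $N$. This reaches $\beta=N^{-2/3-\delta}$ at fixed amplitude and $\beta=N^{-1/2-\delta}$ for weak modulation. The leading collisional correction is $\beta^2N$ times an explicit integral over umklapp processes. It follows that a prescribed small deviation $\vartheta$ from the Bessel law first appears at $\beta\propto(\vartheta/N)^{1/2}$, with an explicit coefficient.

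## I. INTRODUCTION

In a small, clean crystal, heat is carried by phonons that rarely collide. A sinusoidal temperature profile is a convenient probe of this regime: diffusion erases it monotonically, whereas free phonons make it oscillate. In the harmonic chain its amplitude is proportional to the Bessel function $J_0(2\pi t/N)$ [1].

The change from oscillatory to monotonic decay in anharmonic chains was observed by Gendelman and Savin [2]. Korznikova et al. [3] compared simulations of the β-FPUT chain with the Bessel law. They found that the law remains informative up to $\beta^*\sim N^{-1/2}$.

This scaling agrees with the mean free time $T_{\rm kin}\sim\beta^{-2}$ of the phonon Boltzmann equation [4], whose spatially inhomogeneous solutions have been analyzed in detail [5]. Less is known about the chain itself. In equilibrium, energies of phonon packets are nearly conserved up to times of roughly the inverse nonlinearity [6]. Vassilev and Wu [7] justified the first iterate of the kinetic equation for spatially homogeneous data, up to times slightly shorter than $\min(N,T_{\rm kin}^{2/3})$. For $t$ near $N$, this requires $\beta\lesssim N^{-3/4}$. Inhomogeneous derivations exist for quadratic and Wick-ordered models [8], which do not have the space-dependent frequency shift produced by a temperature profile.

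Our goal is to prove the Bessel law for the Hamiltonian chain and to compute how it begins to fail. We reach almost $T_{\rm kin}^{3/4}$ for a profile of fixed amplitude, and almost $T_{\rm kin}$ for a weak one. Instead of counting diagrams, we estimate the Liouville operator on Gaussian polynomials, in the spirit of Ref. [9]. We also use a lattice version of the bilinear virial identity of Planchon and Vega [10], and a dyadic treatment of time-ordered integrals related to Ref. [11].

The model is described in Sec. II, the results are stated and proved in Sec. III, and Sec. IV summarizes them and their limits.

## II. THE MODEL

### A. The chain

Consider a ring of $MN$ unit masses, where $N$ is the modulation wavelength and $M\ge1$ is a fixed integer. The stretches $r_n$ and momenta $p_n$ obey
$$\dot r_n=p_{n+1}-p_n,\qquad \dot p_n=r_n-r_{n-1}+\beta(r_n^3-r_{n-1}^3).$$
Put $w_{2n}=p_n$ and $w_{2n+1}=r_n$ on a ring of $L=2MN$ sites. Then
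$$\dot w=D(w+\beta\chi w^3),\qquad (Df)_j=f_{j+1}-f_{j-1},\tag{1}$$
where $\chi_j=[1-(-1)^j]/2$. We also use $(Vf)_j=(f_{j+1}+f_{j-1})/2$. On the wave $e^{ij\theta}$, the operators $D$ and $V$ act as $i\nu$ and $v$, with
$$\nu=2\sin\theta,\qquad v=\cos\theta .$$

### B. Initial conditions

Let $X_j=\pi j/N$ and $\tau=2\pi t/N$. The initial state is the local Gibbs measure, with density proportional to
$$\exp\Big[-\sum_j\frac{w_j^2/2+\beta\chi_jw_j^4/4}{1+\epsilon\sin X_j}\Big].\tag{2}$$
The conserved length $\sum r_n$ thus varies between realizations. Averages over (2) are denoted by $\langle\cdot\rangle$. The kinetic temperature is observed through
$$T_g(t)=\frac1{MN}\sum_n g_np_n(t)^2,\qquad |g_n|\le1 .$$
The temperature difference between two halves of the chain, used in Ref. [3], is of this form. The amplitude of the profile is $\mathcal A=2T_g$ with $g_n=\sin(2\pi n/N)$.

### C. Free phonons and their collisions

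Under free streaming, the energy of mode $\theta$ at position $X$ is
$$E(X,\theta,\tau)=1+\epsilon\sin(X+\tau\cos\theta).$$
Its average over $\theta$ is the Bessel law $1+\epsilon J_0(\tau)\sin X$.

Four modes interact on two three-dimensional tori, $\mathbb T_0$ and $\mathbb T_\pi$, defined by $\sum_{i=1}^4\theta_i\equiv0$ and $\pi$ modulo $2\pi$. Their frequency mismatch is $\Omega=\sum\nu_i$. On $\mathbb T_0$,
$$\Omega=8\sin\tfrac{\theta_1+\theta_2}2\,\sin\tfrac{\theta_1+\theta_3}2\,\sin\tfrac{\theta_2+\theta_3}2.\tag{3}$$

On the umklapp torus $\mathbb T_\pi$, every critical point of $\Omega$ is nondegenerate and has $\Omega\ne0$. Indeed, at a critical point all $\cos\theta_i$ agree, so $\theta_i=\pm\theta$. Up to symmetry, the signs are $(++++)$ with $4\theta\equiv\pi$, or $(+++-)$ with $2\theta\equiv\pi$. In both cases $\Omega$ and the Hessian determinant $-\prod\nu_i\sum\nu_i^{-1}$ are nonzero.

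Hence $d\mathsf m=\delta(\Omega)\,d^3\theta/(2\pi)^3$ is a finite measure on a smooth surface in $\mathbb T_\pi$. With $E_i=E(X,\theta_i,\tau')$, define
$$G_\epsilon(\tau)=\frac34\int_0^\tau\! d\tau'\!\int_0^{2\pi}\!\frac{dX}{2\pi}\int\! d\mathsf m\;\Big(\prod_iE_i\Big)\Big(\sum_i\frac{\nu_i}{E_i}\Big)\Big(\sum_i\nu_i\sin[X+(\tau'-\tau)v_i]\Big).\tag{4}$$
This is the Peierls collision integral evaluated on the freely streaming profile. Since $\sum\nu_i=0$ on the surface, Taylor expansion gives
$$G_\epsilon(\tau)=\frac{\gamma\epsilon}{16}\Big(1+\frac{\epsilon^2}4\Big)\tau^3+O(\epsilon\tau^4),\qquad \gamma=\int\Big(\sum_i\sin2\theta_i\Big)^2d\mathsf m .\tag{5}$$
Here $\gamma>0$, because the surface contains the point $(\pi,\pi,5\pi,5\pi)/4$.

## III. RESULTS

### A. The Bessel law and its correction

**Theorem.** Fix $M$, $\tau_0>0$, $\delta>0$ and $0<\epsilon_0<1$. Suppose that $\beta\ge1/N$, $N^{-1/2}\le\epsilon\le\epsilon_0$, and
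$$\beta^2N\le N^{-\delta},\qquad \epsilon\beta^3N^2\le N^{-\delta}.\tag{6}$$
There are $C,\delta'>0$, depending only on the fixed parameters, such that the following holds for large $N$ and $0\le\tau\le\tau_0$.

(i) The variance of $T_g(t)$ is at most $C/N$, and
$$\Big|\langle T_g(t)\rangle-\frac1{MN}\sum_ng_n\Big[1+\epsilon J_0(\tau)\sin\frac{2\pi n}N\Big]\Big|\le C(\beta+\epsilon\beta^2N)\log^3N .$$

(ii) If $\tau_0<\pi M$, then
$$\big|\langle\mathcal A(t)\rangle-\epsilon J_0(\tau)-\beta^2N\,G_\epsilon(\tau)\big|\le C\big(\beta\log N+\epsilon\beta^2N^{1-\delta'}\big).$$

The error in (i) is $o(\epsilon)$ throughout the stated range. The restriction in (ii) prevents two phonons from meeting twice by going around the ring.

**Corollary.** Let $\tau_0<\pi M$, $\vartheta=N^{-a}$ and $\epsilon=\epsilon_0N^{-b}$, where
$$0<a<1,\qquad b\ge0,\qquad \frac{1-3a}2<b<\frac{1-a}2 .$$
Let $\beta_\vartheta$ be the smallest $\beta\ge1/N$ at which $\max_{\tau\le\tau_0}|\langle\mathcal A\rangle/\epsilon-J_0|$ reaches $\vartheta$. Then
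$$\beta_\vartheta=[1+o(1)]\Big(\frac{\vartheta}{g_*N}\Big)^{1/2},\qquad g_*=\max_{\tau\le\tau_0}\frac{|G_\epsilon(\tau)|}{\epsilon}.\tag{7}$$

*Proof.* By (4) and (5), $g_*$ is bounded above and away from zero. For $1/N\le\beta\le2(\vartheta/g_*N)^{1/2}$, the conditions on $a,b$ imply (6) for some $\delta>0$. They also give $\beta\epsilon^{-1}\log N=o(\vartheta)$. By (ii), the maximal deviation equals $g_*\beta^2N+o(\vartheta)$ uniformly in this range. ∎

Fixed amplitude ($b=0$) is allowed for $a>1/3$, and every $a\in(0,1)$ is allowed for a suitable $b$.

The rest of this section proves the theorem. We set $\lambda=\beta\sqrt N$. Constants in $\lesssim$ may depend on the fixed parameters and on orders of expansion. Tensors carry the $\ell^2$ norm, and $O(\cdot)$ for a matrix refers to its operator norm.

### B. Removal of the mean field

Let $\bar c\ge1$ solve $\bar c^4-\bar c^2=3\beta$; this is the usual renormalized sound speed [12]. With $S=\mathrm{diag}(\sin X_j)$, define
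$$A(t)=\bar cD+\tfrac34\beta\epsilon J_0(\tau)(SD+DS).$$
Thus $(Af)_j=h_jf_{j+1}-h_{j-1}f_{j-1}$, with $h_j=1+O(\beta)$ and $h_j-h_{j-1}=O(\beta/N)$. The propagator $U(t,s)$ of $A$ is orthogonal. Put
$$U=U(t,0),\qquad \Gamma_0=1+\epsilon S,\qquad \Gamma(t)=U\Gamma_0U^T .$$

The matrix $W(t)=e^{iX}e^{i\tau V}$ satisfies
$$\dot W-[A,W]=O(\beta/N).\tag{8}$$
This follows from $[D,e^{iX}]=(2\pi i/N)e^{iX}V+O(N^{-2})$ and $[S,W]=O(1/N)$. Let $\bar\Gamma=1+\epsilon\,\mathrm{Im}\,W$, with the imaginary part taken entrywise. This matrix multiplies $e^{ij\theta}$ by $E(X_j,\theta,\tau)$. Integrating (8) gives
$$\Gamma=\bar\Gamma+O(\epsilon\beta),\qquad \Gamma_{jj}=1+\epsilon J_0(\tau)\sin X_j+O(\epsilon\beta).\tag{9}$$

Set $c_j=1$ for even $j$ and $c_j=\bar c+\frac32\beta\epsilon J_0(\tau)\sin X_j$ for odd $j$. In the variables $y_j=c_jw_j$, Eq. (1) becomes exactly
$$\dot y=Ay+D\big(\beta\kappa\,{:}y^3{:}+dy\big)+Ry.\tag{10}$$
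Here ${:}y_j^3{:}=y_j^3-3\Gamma_{jj}y_j$, and
$$\kappa_j=\chi_jc_j^{-3},\qquad d_j=\chi_j\big(c_j^{-1}+3\beta c_j^{-3}\Gamma_{jj}-c_j\big),\qquad R=cDc-A+\dot cc^{-1}.$$
By (9) and the choice of $\bar c$,
$$\kappa=\chi+O(\beta),\qquad d=O(\epsilon\beta^2),\qquad R=O(\beta/N).$$

### C. Dispersive estimates

Let $t_0=\tau_0N/2\pi$. For a tensor $F_t(j_1,\dots,j_n)$, write $\mathbf A=\sum A_i$ and $\mathbf D=\sum D_i$, where the subscript indicates the index acted on. Define
$$\|F\|_*^2=\frac1N\int_0^{t_0}\Big(\|F_t\|^2+N^2\|(\partial_t-\mathbf A)F_t\|^2\Big)dt .$$
Then $\sup_t\|F_t\|\lesssim\|F\|_*$ and $\|U^{\otimes n}F_0\|_*\lesssim\|F_0\|$.

Call a scalar or $\ell^2$-valued Fourier multiplier *admissible* if it is bounded, has Lipschitz constant $O(N^{1/2})$ in $\theta$, and has time derivative $O(1/N)$. Since $S$ shifts $\theta$ by $\pm\pi/N$, its commutator with $\mathbf A$ is $O(1/N)$. It is therefore bounded in $\|\cdot\|_*$. So is multiplication by $e^{\pm iX_{j_1}}$.

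Let $\mathrm{tr}_2F$ and $\mathrm{tr}_3F$ be the restrictions to $j_1=j_2$ and to $j_1=j_2=j_3$. Put $k=\theta_1+\theta_2$.

**Lemma 1.** Let $I\subset[0,t_0]$ be an interval.

(a) If $|v_1-v_2|$ is comparable to $\mu\ge N^{-1/2}$ on the Fourier support of $F$, then $\|\mathrm{tr}_2F\|_{L^2(I)}\lesssim\mu^{-1/2}\|F\|_*$.

(b) For $n=2$, $\big\||\sin(k/2)|^{1/2}\,\mathrm{tr}_2F\big\|_{L^2(I)}\lesssim|I|^{1/4}\|F\|_*$.

(c) For $n\ge3$, $\|\mathrm{tr}_3D_1F\|_{L^2(I)}\lesssim\log N\,\|F\|_*$.

*Proof.* (a) We may assume that $F$ is symmetric in $j_1,j_2$. Then $F=(V_1-V_2)H$, with $H$ antisymmetric and $\|H\|_*\lesssim\mu^{-1}\|F\|_*$.

Let $\zeta$ be the periodic function of $x=j_1-j_2$ with $\zeta(0)=0$ and $\zeta(x)=1-2x/L$ for $0<x<L$. Its increments are $\zeta(x+1)-\zeta(x)=\mathbf 1_{x\in\{-1,0\}}-2/L$. Since $H$ vanishes at $x=0$, direct computation gives
$$[\mathbf A,\zeta]H=2h_{j_1}\mathbf 1_{j_1=j_2}F-\frac4LF+O(\beta/N)H .$$
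Also $[\mathbf A,V_1-V_2]=O(\beta/N)$. Hence
$$\frac d{dt}\mathrm{Re}(H,\zeta F)=-2\sum h_{j_1}|\mathrm{tr}_2F|^2+O\Big(\frac{\mu^2+\beta}N\|H\|^2+\mu\|H\|\,\|(\partial_t-\mathbf A)H\|\Big).$$
Integrating, and using $|(H,\zeta F)|\lesssim\mu\|H\|^2$ and $\beta\le\mu$, proves (a).

(b) The claim is immediate for $|I|\le1$. Otherwise, sum (a) over dyadic $\mu\ge\mu_0$, where $\mu_0$ is of order $|I|^{-1/2}$. On the remaining part,
$$|v_1-v_2|=2|\sin(k/2)\sin(\theta_1-k/2)|\lesssim\mu_0 .$$
For given $k$, this allows $O(1+L\mu_0/|\sin(k/2)|)$ values of $\theta_1$. By Cauchy–Schwarz, the squared weighted norm of the restriction is $O(\mu_0\|F_t\|^2)$ at each time. Integration gives (b).

(c) Take a smooth partition of unity in $(v_1,v_2,v_3)$. Label its members by a dyadic $\mu\in[N^{-1/2},1]$, a point $v_*=\cos\theta_*$ of a $\mu$-grid, and a pair of indices. On each member, all $|v_i-v_*|\lesssim\mu$. The two velocities of the chosen pair differ by at least a constant times $\mu$, except at the smallest scale.

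Put $\sigma_*^2=\sin^2\theta_*+\mu$. On such a member $|\nu_1|\lesssim\sigma_*$, and each $\theta_i$ lies within $O(\mu/\sigma_*)$ of $\pm\theta_*$. For fixed $\mu$, the cutoffs multiplied by $\nu_1/\sigma_*$ form an admissible $\ell^2$-valued multiplier.

Apply (a) to the chosen pair and Cauchy–Schwarz in the third frequency. The constant in the resulting squared estimate is $\sigma_*^2\mu^{-1}(\mu/\sigma_*)\lesssim1$. At the smallest scale, Cauchy–Schwarz in two frequencies gives $t_0\sigma_*^2(\mu/\sigma_*)^2\lesssim1$ instead.

The frequency $\theta_1+\theta_2+\theta_3$ of the restriction lies within $O(\mu/\sigma_*)$ of $\pm\theta_*$ or $\pm3\theta_*$. These sets have bounded overlap as $v_*$ varies, so the squared estimates can be summed over $v_*$. There are $O(\log N)$ values of $\mu$. ∎

### D. Expansion in the anharmonicity

Write $y=U\Gamma_0^{1/2}\xi$. Until the end of Sec. III E, we take $\xi(0)$ to be a standard Gaussian vector, and $L^p$ norms refer to its law. Let $a(\phi)=\phi\cdot\nabla_\xi$, and put
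$$a_j=a(\Gamma_0^{1/2}U^Te_j),\qquad \partial_j=a(\Gamma_0^{-1/2}U^Te_j),\qquad \nabla_j=a(\Gamma_0^{-1/2}U^TDe_j),$$
where $e_j$ are the coordinate vectors. Then $y_j=a_j+a_j^\dagger$, and ${:}y_j^3{:}$ is the normally ordered cube. By (10), the Liouville operator for $\xi$ is
$$\mathcal L_t=\sum_j\big(\beta\kappa_j\,{:}y_j^3{:}+d_jy_j\big)\nabla_j+\sum_j(Ry)_j\partial_j .$$

We use two standard facts about Gaussian polynomials of bounded degree, with constants independent of dimension [13]. All their $L^p$ norms, $2\le p<\infty$, are comparable. A normally ordered operator acting on them has $L^2$ norm at most a constant times the norm of its kernel, viewed as a map from the symmetric annihilated tensor to the created one.

Multiply $\mathcal L_t$ by a formal parameter $z$. An observable then evolves by $Z=\sum z^nZ_n$, where
$$Z_n(t)=\int_{0<t_1<\dots<t_n<t}\mathcal L_{t_1}\cdots\mathcal L_{t_n}.$$
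To extract a factor $\epsilon$ from the term with four annihilators, introduce
$$\mathcal K(t)=-\frac\beta4\sum_j\kappa_j\partial_j^4,\qquad\|\mathcal K\|\lesssim\lambda .$$
Differentiation in $t$ shows that
$$Z=e^{-z\mathcal K(0)}\tilde Z\,e^{z\mathcal K(t)},\tag{11}$$
where $\tilde Z$ is the time-ordered series of $\tilde{\mathcal L}=ze^{z\mathcal K}\mathcal Le^{-z\mathcal K}-z\dot{\mathcal K}$.

We say that $\mathcal O_t$ has *size* $m$ if $\|\int_I\mathcal O_t\,dt\|\lesssim m(|I|/N)^{1/2}$ for all intervals $I\subset[0,t_0]$.

**Lemma 2.** The operator $\tilde{\mathcal L}$ is a polynomial of degree at most four in $z$. Its coefficients are finite sums of the following terms.

- $\Sigma_t=\beta\sum_j\kappa_j(a_j^3-\partial_j^3)\nabla_j$ lowers the degree by four and has size $\epsilon\lambda N^{1/2}\log N$.
- $\Pi_t=\sum_jd_ja_j\nabla_j$ lowers the degree by two and has size $\epsilon\lambda^2N^{1/4}$.
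- The other terms, called *ordinary*, have size $\lambda\log N$. Only $\mathcal L^+_t=\beta\sum_j\kappa_j(a_j^\dagger)^3\nabla_j$ raises the degree, and it does so by two.

*Proof.* Each term is a sum over $j$ of monomials whose vectors are images of $e_j$ under bounded matrices. If its coefficients are $O(x)$, it has size $xN$ when it contains both creators and annihilators, and size $xN^{3/2}$ otherwise. These elementary bounds handle $R$, the term $d_ja_j^\dagger\nabla_j$, and every term with coefficient $O(\beta^3)$. They also allow us to replace $\kappa$ by $\chi$ in terms containing creators.

For the rest, we test the kernels on normalized tensors. These give rise to solutions $F_t$ (annihilated) and $H_t$ (created) of $\partial_tF=\mathbf AF$, with $\|F\|_*,\|H\|_*\lesssim1$.

*Three creators or one creator.* Up to constants, the matrix elements are
$$\beta\int_I(D\chi\,\mathrm{tr}_3H,F)\,dt\qquad\text{and}\qquad\beta\int_I(\chi H,\mathrm{tr}_3D_1F)\,dt.$$
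We have $D\chi=(1-\chi)D$, and $D\,\mathrm{tr}_3H$ is a sum of three terms $\mathrm{tr}_3D_iH'$, with $H'$ a translate of $H$. By Lemma 1(c), both elements are $O(\beta|I|^{1/2}\log N)$.

*The term $\Sigma$.* The difference $a_j^3-\partial_j^3$ applies the constant operator $\Gamma_0^{\otimes3}-1=O(\epsilon)$ to the test tensor. Cauchy–Schwarz in $(j,t)$ and Lemma 1(c) give $O(\epsilon\beta(N|I|)^{1/2}\log N)$.

*The term $\Pi$.* The product $a_j\nabla_j$ produces $-\frac12\mathrm{tr}_2(\Gamma\otimes D+D\otimes\Gamma)F$. With $\bar\Gamma$ in place of $\Gamma$, its symbol is proportional to $\nu_2E(X,\theta_1,\tau)+\nu_1E(X,\theta_2,\tau)$. This vanishes at $k=0$. By (9), the product therefore equals
$$\sum_{|m|\le1}e^{imX}(e^{ik}-1)\,\mathrm{tr}_2(b_mF)+O(\beta)\tag{12}$$
in $\ell^2$, with smooth admissible $b_m$. By Lemma 1(b), its $L^2(I)$ norm is $O(|I|^{1/4})$. Cauchy–Schwarz then bounds $\int_I\Pi$ by $\epsilon\beta^2N^{1/2}|I|^{3/4}$, as required.

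*Two creators.* We must pair (12) with $\chi\,\mathrm{tr}_2H$ and bound the integral over $I$ by $|I|^{1/2}$. The error in (12) contributes $O(\beta|I|)$, which suffices. Absorb $e^{imX}$ into $H$, and mark the frequencies of $H$ by primes.

The constant part of $\chi$ imposes $k+k'\equiv0$. Two applications of Lemma 1(b) give the bound. The alternating part imposes $k+k'\equiv\pi$, and we split it by smooth cutoffs into three regions.

1. If $|\cos(k/2)|\ge1/20$, then $|e^{ik}-1|\lesssim|\sin(k/2)\sin(k'/2)|^{1/2}$, and Lemma 1(b) applies again.
2. If $|v_1-v_2|\ge1/2$, use Lemma 1(a) for $F$ and the trivial bound $|I|^{1/2}$ for $H$.
3. Suppose $|\cos(k/2)|\le1/10$ and $|v_1-v_2|\le1$. The identity
$$(\nu_1+\nu_2)^2+4(v_1-v_2)^2=16\sin^2(k/2)$$
gives $|\nu_1+\nu_2|\ge3$ and $|\nu_1'+\nu_2'|\le0.4$. For fixed $k$, the pairing is an $L\times L$ matrix with entries $O(1/L)$. Dividing them by $i(\nu_1+\nu_2+\nu_1'+\nu_2')$ gives another bounded pairing. Its time derivative is the original pairing plus $O(\beta)$. The integral is thus $O(\min(1,|I|)+\beta|I|)$.

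*Terms produced by $\mathcal K$.* Since $[\partial_j,y_l]=\delta_{jl}$, conjugation replaces $y_j$ by $y_j-z\beta\kappa_j\partial_j^3$. Moreover,
$$\dot{\mathcal K}=\beta\sum_j\kappa_jh_j\partial_j^3\nabla_j$$
up to terms with coefficients $O(\beta^2/N)=O(\beta^3)$. Its leading part has been included in $\Sigma$. None of the new terms raises the degree.

It remains to treat terms with coefficient $O(\beta^2)$ and no creators. Each contains $\nabla_j$. Those with at least four annihilators have size $\beta^2N\log N$, by the argument used for $\Sigma$. The only other one is a multiple of $\beta^2\sum_j\kappa_j^2\partial_j\nabla_j$. For it,
$$\sum_j\kappa_j^2(\mathbf DF)(j,j)=\frac d{dt}\sum_j\chi_jF(j,j)+O(\beta N^{1/2}).$$
Its integral is $O(\beta^2N^{1/2}[\min(1,|I|)+\beta|I|])$, so it has size $\lambda^2$. ∎

Now consider a time-ordered integral over $I$ of $n$ such operators, with sizes $m_1,\dots,m_n$. Its norm is
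$$\lesssim(\log N)^{n-1}m_1\cdots m_n\,(|I|/N)^{1/2}.\tag{13}$$
To prove this by induction, bisect $I$. The integral is the sum of the two half-interval integrals and $n-1$ products of lower-order integrals. The products are $O((\log N)^{n-2}m_1\cdots m_n|I|/N)$, and each further level of bisection contributes the same total. After $O(\log N)$ levels, the remaining integrals are negligible, because all pointwise norms are polynomial in $N$.

Apply a product from (11) to a Wick polynomial of degree $\ell$, counting the factors $\mathcal K$ as ordinary. Suppose it contains $s$ factors $\Sigma$ and $p$ factors $\Pi$. It vanishes unless it contains at least $2s+p-\ell/2$ factors $\mathcal L^+$. Write the number of ordinary factors as $2s+p-\ell/2+e$, with $e\ge0$. Up to a power of $\log N$, the norm of the product is at most
$$\lambda^{-\ell/2}\,(\epsilon\lambda^3N^{1/2})^s\,(\epsilon\lambda^3N^{1/4})^p\,\lambda^e .\tag{14}$$
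By (6), each of the last three bases is at most $N^{-\delta/2}$. The product has at most $3(s+p+e)$ factors, each of order at most four in $z$. Since $\lambda\ge N^{-1/2}$,
$$\|Z_n(t)\|\lesssim N^{\ell/4-\delta n/25}\quad\text{on polynomials of degree }\ell .\tag{15}$$

### E. Temperature equilibration

We first show that the expansion describes the true motion. Let $\xi^{\rm a}=\sum_{n\le n_0}Z_n\xi$, and let $w^{\rm a}$ be the corresponding approximation of $w$. Put $\mathcal J=\partial w^{\rm a}/\partial w(0)$.

The residual $\varrho$ of $w^{\rm a}$ in (1) consists of products of at most three components of the $Z_n\xi$, with total order at least $n_0$. Apply (15), equivalence of moments and Markov's inequality. Outside an event of probability $O(N^{-100})$,
$$\sup_t(\|w^{\rm a}\|+\|\mathcal J\|)\le N^{C},\qquad \int_0^{t_0}(\|\varrho\|+\|\nabla\varrho\|)\,dt\le N^{C-\delta n_0/25},\tag{16}$$
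with $C$ independent of $n_0$. The supremum is controlled by integrating the time derivative.

Let $\mathsf M(t)$ be the fundamental matrix of (1) linearized along $w^{\rm a}$. Let $\mathsf P$ be the orthogonal projection onto $\ker D$. The linearized generator is $D$ times a symmetric matrix, so
$$\mathsf MD\mathsf M^T=D,\qquad \mathsf{PM}=\mathsf P .$$
The pseudoinverse $D^+$ is $O(N)$, and these identities give
$$\mathsf M^{-1}(1-\mathsf P)=D\mathsf M^TD^+,\qquad \mathsf M^{-1}\mathsf P=\mathsf P-\mathsf M^{-1}(1-\mathsf P)\mathsf{MP}.$$
Hence $\|\mathsf M^{-1}\|\lesssim N(1+\|\mathsf M\|)^2$.

Duhamel's formula gives $\mathcal J=\mathsf M(1+\int_0^t\mathsf M^{-1}\nabla\varrho)$. For large $n_0$, the integral has norm below $1/2$ as long as $\|\mathsf M\|\le4N^C$. By continuity, $\|\mathsf M\|\le2N^C$ on all of $[0,t_0]$.

As long as $\Delta=w-w^{\rm a}$ has norm at most one, it follows that
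$$\|\Delta(t)\|\le N^{C'}\int_0^t(\|\varrho\|+\|\Delta\|^2)\,ds,$$
with $C'$ independent of $n_0$. A second continuity argument makes $\Delta$ smaller than any prescribed power of $1/N$. On the exceptional event, $T_g$ is bounded by twice the conserved energy per particle, whose moments are bounded. Thus, for a sufficiently large fixed $n_0$,
$$T_g(t)=\sum_{n\le n_0}Z_n(t)\mathcal T+O_{L^4}(N^{-2}).\tag{17}$$
Here $\mathcal T=(y,fy)$ is regarded as a polynomial in $\xi$, and $f$ is diagonal with entries $g_n/MN$ on even sites and zero on odd sites.

The mean of $\mathcal T$ is $\mathrm{Tr}\,f\Gamma$. By (9), this is the Bessel law up to $O(\epsilon\beta)$. The centered part of $\mathcal T$ has degree two and norm $O(N^{-1/2})$. By (13) and (14), the remaining contributions to the mean are as follows.

- Products containing only ordinary factors give $O(\beta\log N)$.
- The product with $s=1$ and $p=e=0$ gives
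$$\mathcal C=\int_{0<\sigma<s<t}\Sigma_\sigma\mathcal L_s^+\mathcal T\,d\sigma\,ds=O(\epsilon\lambda^2\log^3N).\tag{18}$$
- All other products give $O(\epsilon\lambda^2N^{-\delta'})$.

A product with nonconstant output contains at least $2s+p$ raising factors, so $e\ge1$. Consequently, the centered $L^4$ norm of $T_g(t)$ is $O(N^{-1/2})$.

Finally, we return to the initial state (2). Its density $\rho$ relative to the Gaussian law is a product of independent factors of mean one, each equal to $1+O(\beta)$ in $L^2$. Hence $\|\rho-1\|_{L^2}\lesssim\lambda$. By Cauchy–Schwarz, the mean of $T_g$ changes by $O(\lambda N^{-1/2})=O(\beta)$, and its variance remains $O(1/N)$. This proves (i).

### F. Effect of collisions

For (ii), we evaluate (18) with $f=(2/L)[1+(-1)^j]S$, which represents $\mathcal A$. From now on, $s$ and $\sigma$ denote times.

We may replace $\kappa$ by $\chi$. In $\Sigma$, we may also replace $\Gamma$ by $\bar\Gamma$, since (8) shows that their difference has norm $O(\epsilon\beta)$ as an operator for $\|\cdot\|_*$. By the proof of Lemma 2 and (13), these changes cost $O(\epsilon\lambda^3\log^3N)$. Contracting the four annihilators in the $4!$ possible ways then gives
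$$\mathcal C=48\beta^2\int_0^t\big(P(f_s),Y_s\big)\,ds,\tag{19}$$
where $f_s=U(s,t)fU(s,t)^T$ and
$$P(f)=\sum_j\chi_j\,e_j^{\otimes3}\otimes fDe_j,\qquad Y_s=\int_0^sU(s,\sigma)^{\otimes4}Q_\sigma\,d\sigma,$$
$$Q_\sigma=\mathrm{Sym}\sum_l\chi_l\big[(\bar\Gamma(\sigma)^Te_l)^{\otimes3}-e_l^{\otimes3}\big]\otimes De_l .$$

*The alternating part of $f$ is negligible.* Define the symmetric two-tensor $\mathcal S(Y)$ by $(f,\mathcal S(Y))=(P(f),Y)$ for symmetric $f$. Then $\mathcal C=48\beta^2(f,\Theta_t)$, where
$$\dot\Theta=\mathbf A\Theta+\mathcal S(Y),\qquad \dot Y=\mathbf AY+Q,\qquad \Theta_0=0,\quad Y_0=0.$$
Lemma 2 and (13) give $\|Y\|\lesssim\epsilon N\log N$ and $\|\Theta\|\lesssim\epsilon N^{3/2}\log^3N$. Directly from the definitions,
$$\|Q\|\lesssim\epsilon N^{1/2},\qquad\|\dot Q\|\lesssim\epsilon N^{-1/2},\qquad\dot{\mathbf A}=O(\beta/N).$$

Differentiating the equation for $Y$ yields $\|\dot Y\|_*\lesssim\epsilon N^{1/2}\log N$. As in the estimate of $\mathcal L^+$, Lemma 1(c) then gives $\|\mathcal S(\dot Y)\|_{L^2}\lesssim\epsilon N^{1/2}\log^2N$. Differentiating the equation for $\Theta$ yields $\|\dot\Theta\|\lesssim\epsilon N\log^3N$. That equation itself now gives
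$$\|\mathbf D\Theta\|\lesssim\epsilon N\log^3N .$$

The tensor $(2/L)(-1)^jS$ has norm $O(N^{-1/2})$. Its Fourier coefficients have constant modulus on the lines $k=\pi\pm\pi/N$, where $\mathbf D$ acts as $4i\sin\theta_1+O(1/N)$. Split it at $|\sin\theta_1|=N^{-1/3}$. Use the bound on $\Theta$ below this threshold and the bound on $\mathbf D\Theta$ above it. The total contribution to $\mathcal C$ is $O(\epsilon\lambda^2N^{-1/6}\log^3N)$.

For the remaining part $f=(2/L)S$, we replace $f_s$ by the symmetric part of $(2/L)\,\mathrm{Im}\,W(s-t)$. By (8), Duhamel's formula and the bound on $\Theta$, the error is $O(\beta\epsilon\lambda^2\log^3N)$.

*Reduction to oscillatory integrals.* The standard WKB construction [14] gives, for any fixed $K$,
$$[U(s,\sigma)e^{i\,\cdot\,\theta}]_j=\alpha\,e^{ij\theta+i(s-\sigma)(\nu+\beta\varphi)}+O(N^{-K}).\tag{20}$$
Here $\varphi$ and $(\alpha-1)/\beta$ are smooth functions of $(X_j,s/N,\sigma/N,\theta)$, with all derivatives uniformly bounded.

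Indeed, in the variables $x=j/N$ and $u=s/N$, the phase divided by $N$ solves $\partial_u\mathsf S=2h\sin\partial_x\mathsf S$ with initial value $x\theta$. The coefficient $h$ is $1+O(\beta)$ with all derivatives, so the characteristics do not cross. The successive transport equations determine $\alpha$, and orthogonality of $U$ controls the remainder. Uniqueness for the phase equation shows that $\varphi$ is odd in $\theta$.

The symbols of $P$ and $Q$ are
$$\mathsf p=-\frac i4\sum_i\nu_i\sin\Big[X+\frac{2\pi(s-t)}Nv_i\Big],\qquad \mathsf q=\frac i4\sum_i\nu_i\Big(\prod_{i'\ne i}E_{i'}-1\Big)=\sum_{|m|\le3}\mathsf q_me^{imX},$$
with $E_i$ taken at time $\sigma$. In the $m$th term of $Q$, the sum over $l$ imposes $\sum\theta_i\equiv m\pi/N$ modulo $\pi$. Shift $\theta_4$ by $m\pi/N$ and insert (20). Up to a negligible error,
$$\big(P(f_s),U(s,\sigma)^{\otimes4}Q_\sigma\big)=\frac1L\sum_j\chi_j\,\frac1{L^3}\sum_{\theta\in\mathbb T_0\cup\mathbb T_\pi}B\,e^{i(s-\sigma)(\Omega+\beta\Phi)},\tag{21}$$
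where the inner sum runs over lattice frequencies, $\Phi=\sum\varphi(\theta_i)$, and
$$B=\sum_me^{imX_j}\big[\mathsf q_m+O(\epsilon/N)\big]B_m .$$
The factors $B_m$ collect the WKB amplitudes, the phase change caused by the shift, and the action of $f_sD$, whose kernel decays exponentially. They are uniformly smooth in the same variables as $\varphi$, and equal $\mathsf p+O(\beta)$ at $\sigma=s$. The error $O(\epsilon/N)$ is smooth in the same sense.

Each $\theta$ derivative of the phase in (21) is at most $[4+O(\beta)]t_0$. Since $\tau_0<\pi M$, this is smaller than $L$ by a fixed fraction. By Poisson summation and integration by parts, we may replace $L^{-3}\sum_\theta$ by $\int d^3\theta/(2\pi)^3$, with an error smaller than any power of $1/N$. We now integrate over $\sigma\in[0,s]$.

*Normal processes.* By (3), some derivative of $\Omega$ of order at most three is nonzero at each point of $\mathbb T_0$. Van der Corput's lemma [15] bounds the $\theta$ integral, for any uniformly smooth amplitude, by $O((1+s-\sigma)^{-1/3})$.

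Both $\mathsf q_m$ and $\Phi$ vanish on the three transversal surfaces $\theta_a+\theta_b\equiv0$ appearing in (3). Each is therefore $\Omega$ times a smooth function. In particular, the $\sigma$ derivative of the phase is $-\Omega[1+O(\beta)]$, and we can integrate the $\mathsf q_m$ terms by parts in $\sigma$ without a singular denominator.

The leading boundary term at $\sigma=s$ is proportional to $\int\mathsf{pq}/\Omega\,d^3\theta$. It vanishes, because the integrand is odd under $\theta\to-\theta$. All other terms are $O(\epsilon[\beta+(1+s)^{-1/3}])$, which is negligible after integration over $s$.

*Umklapp processes.* On $\mathbb T_\pi$, the critical points of $\Omega$ are nondegenerate (Sec. II C), and they remain so for $\Omega+\beta\Phi$. Stationary phase bounds the $\theta$ integral by $O(\epsilon(1+s-\sigma)^{-3/2})$.

Lags $s-\sigma>\beta^{-2/5}$ thus contribute $O(\epsilon\beta^{1/5})$. For shorter lags, replacing $B$ by $\mathsf{pq}$ at time $s$ and dropping $\beta\Phi$ also costs $O(\epsilon\beta^{1/5})$. For $s\ge\beta^{-2/5}$, the $\sigma$ integral is therefore, up to this error,
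$$\int_0^\infty du\int_{\mathbb T_\pi}\frac{d^3\theta}{(2\pi)^3}\,\mathsf{pq}\,e^{iu\Omega}=\pi\int\mathsf{pq}\;d\mathsf m .$$
The principal-value part vanishes by parity. Smaller values of $s$ contribute only $O(\epsilon\beta^{8/5})$ to $\mathcal C$, which is negligible.

Since $\mathsf{pq}$ is a trigonometric polynomial in $X$, the sum $L^{-1}\sum_j\chi_j$ equals half the average over $X$. Equation (19) becomes
$$\mathcal C=24\pi\beta^2\int_0^tds\int_0^{2\pi}\frac{dX}{2\pi}\int\mathsf{pq}\;d\mathsf m+O(\epsilon\lambda^2N^{-\delta'}).$$
On $\Omega=0$, the function $16\,\mathsf{pq}$ is the integrand of (4). Substituting $ds=N\,d\tau'/2\pi$ gives
$$\mathcal C=\beta^2N\,G_\epsilon(\tau)+O(\epsilon\beta^2N^{1-\delta'}).$$
Together with Sec. III E, this proves (ii). ∎

## IV. CONCLUSIONS

We have studied the relaxation of a sinusoidal temperature profile directly from the equations of motion, without a kinetic closure or added noise. The findings are as follows.

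1. The Bessel law holds under (6), with fluctuations of order at most $N^{-1/2}$ between realizations. The range extends to $\beta=N^{-2/3-\delta}$ at any fixed $\epsilon<1$, and to $\beta=N^{-1/2-\delta}$ for $\epsilon$ near $N^{-1/2}$.
2. Before phonons can meet again around the ring, the leading collisional correction is $\beta^2NG_\epsilon(\tau)$. It comes entirely from umklapp processes and is nonlinear in $\epsilon$. By (5), it slows the initial decay.
3. For the polynomially small tolerances of the corollary, the threshold anharmonicity obeys (7). This establishes the scaling variable $\beta^2N$ suggested by the simulations of Ref. [3] and determines the coefficient.

We have not proved the Bessel law at fixed amplitude in the window $N^{-2/3}\lesssim\beta\ll N^{-1/2}$. The value $\beta^*$ of Ref. [3] is defined by a deviation of order one, for initial ensembles different from (2). Its determination, like that of the monotonic regime and the fastest equilibration, requires control at $\beta^2N\gtrsim1$ and is not achieved here.
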